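\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Cc}{\mathscr{C}}
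\newcommand{\Oc}{\mathscr{O}}
\newcommand{\Hc}{\mathscr{H}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Bet}{\operatorname{Bet}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}

\title{On algebraic homotopy invariants of commutative Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a CW complex~$Y$ and consider the homotopy classes of maps to~$Y$ from the Gelfand spectrum of a commutative Banach algebra. We ask when they can be described by finite systems of equations in the algebra. This is the nonabelian form of a 1974 problem of Taylor, and we show that it is governed by weights in the sense of Hodge theory. A description exists when $Y$ is simply connected of finite type and its minimal model has even weights in a specified range; this covers all spheres of dimension at least two. Conversely, if a description exists for a finite complex~$Y$, then $\pi_1(Y)$ is finite and the cohomology of~$Y$ carries a mixed Hodge structure in the same range. In particular, there is none for $S^1$ or for $\CC\PP^4\mathbin{\#}(S^3\times S^5)$.
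\end{abstract}

\maketitle

\section{Introduction}

Algebras are commutative and unital, and Banach algebras are complex. The Gelfand spectrum of a Banach algebra~$A$ is denoted by $\Sp(A)$. A functor is \emph{finitary} if it preserves filtered colimits. For a $\CC$-algebra~$B$ of finite type, $|B|$ is the space of complex points of $\Spec B$.

\subsection{Results}

Taylor~\cite[Problem~1]{Tay75} asked for a description of $H^n(\Sp(A);\ZZ)$ in terms of the structure of~$A$. Aoki~\cite[Question~1.6]{AokOka} made this precise by asking for a finitary functor. We pose the question for arbitrary coefficients:

\begin{definition}
A connected CW complex~$Y$ is \emph{algebraic} if there are a finitary functor~$F$ from $\CC$-algebras to sets and bijections
\[
F(A)\simeq[\Sp(A),Y]
\]
natural in the Banach algebra~$A$.
\end{definition}

Thus each homotopy class, and each equality of two classes, must be witnessed by finitely many elements of~$A$ satisfying finitely many polynomial equations. The norm may not be used.

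The spaces $\CC\PP^\infty$ and $BU$ are algebraic, because $\operatorname{Pic}(A)$ and $K_0(A)$ are topological invariants of $\Sp(A)$; see~\cite{For74,Nov67}. For complex homogeneous spaces~$Y$, the works~\cite{Tay76,Rae77} describe $[\Sp(A),Y]$ by means of the norm topology on spaces of $A$-points. The closest earlier result is~\cite[Theorem~A]{AokOka}:

\begin{theorem}[Aoki]
For $q\geq1$, the space $K(\ZZ,2q)$ is algebraic. It is described by the \'etale Chow group of codimension~$q$.
\end{theorem}

More is known for the C*-algebras $\Cc(X)$. Refining a theorem of Corti\~nas--Thom~\cite{CT12}, Aoki~\cite[Theorem~A]{AokC} identified their motivic cohomology of degree~$i$ and weight~$j$ with $H^i(X;\ZZ)$ for $i\geq 2j$. This recovers every degree, including $i=1$. For an elementary reason, C*-algebras present no obstruction at all:

\begin{proposition}\label{cstar}
For every finite complex~$Y$, there is a finitary functor~$F$ with natural bijections $F(\Cc(X))\simeq[X,Y]$ for compact Hausdorff spaces~$X$.
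\end{proposition}

For Banach algebras the answer depends on the following structure.

\begin{definition}
Let $Y$ be simply connected of finite type, with Sullivan minimal model $(\Lambda V,d)$ over~$\QQ$. A \emph{weight grading} of~$Y$ is a decomposition
\[
V^n=\bigoplus_{n\leq w\leq 2n-2}V^{n,w}\qquad(n\geq2),
\]
for some choice of generators, such that $d$ preserves the induced grading of $\Lambda V$ by total weight. It is \emph{even} if $V^{n,w}=0$ for odd~$w$.
\end{definition}

Our two main results go in opposite directions.

\begin{Theorem}\label{suff}
A simply connected CW complex of finite type that admits an even weight grading is algebraic.
\end{Theorem}

\begin{Theorem}\label{nec}
Let $Y$ be a connected finite complex that is algebraic.
\begin{enumerate}
\item The group $\pi_1(Y)$ is finite.
\item The ring $H^*(Y;\QQ)$ carries a mixed Hodge structure compatible with cup products. For $n>0$, its Hodge types $(p,q)$ in degree~$n$ satisfy $p,q<n\leq p+q$.
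\item If $Y$ is simply connected, it admits a weight grading that splits the weight filtration of this mixed Hodge structure.
\end{enumerate}
\end{Theorem}

\begin{corollary}\label{iff}
Let $Y$ be a simply connected finite complex whose Betti numbers are at most one. Then $Y$ is algebraic if and only if it admits an even weight grading.
\end{corollary}

\begin{example}
Theorem~\ref{suff} applies to the following simply connected spaces of finite type; see Lemma~\ref{window}.
\begin{enumerate}
\item Spheres $S^n$ with $n\geq2$, and more generally suspensions. Give $H^n$ the weight $2n-2$. In particular, the cohomotopy sets $\pi^n(\Sp(A))$ for $n\geq2$ have algebraic descriptions.
\item Spaces with $d=0$. Give $V^n$ the weight $2n-2$. These include all H-spaces, and the classifying spaces of connected Lie groups.
\item Formal spaces without odd rational cohomology. Give $H^n$ the weight~$n$.
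\end{enumerate}
\end{example}

\begin{example}
The circle is not algebraic by Theorem~\ref{nec}\,(1). A finitary functor on rings restricts to one on $\CC$-algebras, so the answer to~\cite[Question~1.6]{AokOka} is negative for $n=1$. In other words, the Arens--Royden group $A^\times/\exp(A)$ has no finitary description.
\end{example}

\begin{example}
Both $\CC\PP^4$ and $S^3\times S^5$ are algebraic, but their connected sum is not. Suppose it had an even weight grading. The generator $x$ of~$H^2$ would have weight~$2$, the generator $y$ of~$H^3$ weight~$4$, and the generator $z$ of~$H^5$ weight at least~$6$. This contradicts $yz=\pm x^4\neq0$.
\end{example}

\begin{remark}
The two theorems do not give a complete classification. We do not decide algebraicity when the Hodge structure of Theorem~\ref{nec} is forced to have odd weights, nor when $\pi_1(Y)$ is finite and nontrivial.
\end{remark}

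\subsection{Strategy}

For Theorem~\ref{suff}, we use the weights to single out certain maps $|B|\to Y$, for smooth~$B$: those whose effect on rational cochains lifts to motivic cohomology. We then climb the Postnikov tower of~$Y$. The fiber of Betti realization in weight $w=2j$ turns out to vanish in degrees $n$ and~$n+1$ whenever $j<n\leq2j$, and this is the range $n\leq w\leq 2n-2$. The Postnikov tower is infinite, so the varieties must have bounded dimension while we climb it. We arrange this by an \'etale approximation.

For Theorem~\ref{nec}, we evaluate~$F$ on rings of holomorphic germs, which are filtered colimits of smooth algebras. This exhibits $Y$ as a homotopy retract of a smooth variety. It also shows that the retraction is generically null and is cut out by an algebraic correspondence.

\begin{proof}[Proof of Corollary~\ref{iff}]
One direction is Theorem~\ref{suff}. For the other, a pure Hodge structure of odd weight has even dimension. Hence the weight grading of Theorem~\ref{nec} has only even weights on cohomology. It is even by Lemma~\ref{window}.
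\end{proof}

Theorems~\ref{suff} and~\ref{nec} are proved in Sections~\ref{ss:suff} and~\ref{ss:nec}, and Proposition~\ref{cstar} in Section~\ref{ss:cstar}. Several ideas are borrowed. Studying a function algebra through its subalgebras of finite type is the method of~\cite{CT12}. Lemma~\ref{approx} is a variant of Gabber's argument in~\cite{BC22}, which was applied to Banach algebras in~\cite[Section~4]{AokOka}. Gradings on minimal models go back to~\cite{Sul77,Mor78}; see also~\cite{BMSS98}.

\subsection*{Convention}

Functors are derived, complexes are indexed cohomologically, and limits of spaces are homotopy limits. The cohomology of a compact Hausdorff space is sheaf cohomology. We trivialize Tate twists in Betti cohomology using $2\pi i$.

We use two standard facts about a CW complex~$Y$ with Postnikov stages~$Y_m$. The functor $[-,Y]$ takes cofiltered limits of compact Hausdorff spaces to colimits. The map $[X,Y]\to[X,Y_m]$ is bijective if $X$ is a manifold of dimension at most~$m$, or a compact subset of one.

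\section{Preparation}

Section~\ref{ss:weights} concerns gradings. Section~\ref{ss:motivic} provides the motivic input for Banach algebras, and Section~\ref{ss:approx} transfers it to \'etale neighborhoods.

\subsection{Weight gradings}\label{ss:weights}

\begin{lemma}\label{window}
Let $(\Lambda V,d)$ be a simply connected minimal model. Suppose that $V$ has an additional grading whose extension to $\Lambda V$ is preserved by~$d$. It is a weight grading if and only if the weights of $H^n$ lie in $[n,2n-2]$ for all $n>0$. It is even if and only if the weights in cohomology are even.
\end{lemma}

\begin{proof}
For a weight grading, a product of $k$ generators of total degree~$n$ has weight in $[n,2n-2k]$. This gives one direction. For the other, use induction on~$n$ and the exact sequence
\begin{equation}\label{e:gen}
H^n(\Lambda V)\to V^n\to H^{n+1}(\Lambda V^{<n}).
\end{equation}
The last term is represented by sums of products of at least two generators, so its weights lie in $[n+1,2n-2]$. Parity is treated in the same way.
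\end{proof}

If $Y$ is formal, any multiplicative grading of $H^*(Y;\QQ)$ extends to its minimal model, since the model can be constructed in the graded category.

\subsection{Motivic cohomology}\label{ss:motivic}

Fix $j\geq1$. For a $\QQ$-algebra~$R$, let $\QQ(j)(R)$ be its rational \emph{lisse} motivic cohomology~\cite{EM}, that is, the left Kan extension of motivic cohomology from smooth $\QQ$-algebras. This functor is finitary and has no cohomology in degrees above~$2j$. On smooth $\CC$-algebras it is the usual motivic cohomology.

Connective $K$-theory is also Kan extended from smooth algebras~\cite[Appendix~A]{EHKSY}. The Adams decomposition on smooth algebras~\cite{Rio10} therefore extends to a natural equivalence
\begin{equation}\label{e:split}
\tau_{\geq0}K(R)\otimes\QQ\simeq\bigoplus_{j\geq0}\QQ(j)(R)[2j].
\end{equation}
For an ideal~$I$, let $\QQ(j)(R,I)$ be the fiber of $\QQ(j)(R)\to\QQ(j)(R/I)$. For $n\geq0$, its cohomology in degree $2j-n$ is the Adams eigenspace $K_n(R,I)^{(j)}$ of $K_n(R,I)\otimes\QQ$.

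\begin{lemma}\label{radical}
If $I$ lies in the Jacobson radical of~$R$, then $H^i(\QQ(j)(R,I))=0$ for $j<i\leq2j$. If $(R,I)$ is henselian, this holds for all $i>j$.
\end{lemma}

\begin{proof}
The first assertion says that $K_n(R,I)^{(j)}=0$ for $0\leq n<j$. By passing to a filtered colimit, we may assume that $R$ is noetherian. We use three known results.
\begin{enumerate}
\item For a local $\QQ$-algebra~$S$, we have $K_n(S)^{(j)}=0$ for $n<j$; see~\cite[Th\'eor\`eme~1]{Sou85}.
\item For a nilpotent ideal~$J$ of a $\QQ$-algebra~$S$, we have $K_n(S,J)^{(j)}\simeq HC^{(j-1)}_{n-1}(S,J)$; see~\cite{Cat91,CHW09}. This group vanishes for $n<j$.
\item The map $\{K_n(\QQ\oplus I,I^r)\}_r\to\{K_n(R,I^r)\}_r$ is an isomorphism of pro-groups, where $\QQ\oplus I$ is the unitalization. This is pro-excision for an ideal of a noetherian ring~\cite{GH06,Mor18}.
\end{enumerate}
Let $x\in K_n(R,I)^{(j)}$. By~(2), applied to $I/I^r\subset R/I^r$, it comes from $K_n(R,I^r)^{(j)}$ for every~$r$. By~(3), it then comes from $K_n(\QQ\oplus I,I)^{(j)}$. The ring $\QQ\oplus I$ is local and its augmentation splits, so this group is zero by~(1).

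For a henselian pair, $K_0(R)\to K_0(R/I)$ is surjective. This gives the vanishing for $i=2j+1$, and there is no cohomology in higher degrees.
\end{proof}

For a smooth $\CC$-algebra~$B$, put $\Hc(B)=\bigoplus_{j\geq0}\QQ(j)(B)$. This is a graded commutative algebra in the derived category of~$\QQ$, represented by $\Sym(\QQ(1))$. Betti realization is symmetric monoidal~\cite{CD19}, so it gives a natural map of commutative algebras
\[
\Hc(B)\to\Gamma(|B|;\QQ).
\]
By Kan extension, Betti realization also gives $\QQ(j)(A)\to\Gamma(\Sp(A);\QQ)$ for a Banach algebra~$A$. The following is~\cite[Theorems~B, C, and~D]{AokOka}:

\begin{theorem}[Aoki]\label{aoki}
Let $A$ be a Banach algebra. The map $H^i(\QQ(j)(A))\to H^i(\Sp(A);\QQ)$ is bijective for $i=2j$ and surjective for $i=2j-1$. For each prime~$p$, the map $\Gamma_{\et}(\Spec A;\FF_p)\to\Gamma(\Sp(A);\FF_p)$ is an equivalence.
\end{theorem}

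Our Postnikov induction needs the following consequence.

\begin{proposition}\label{banach}
The fiber $\Phi(A)$ of $\QQ(j)(A)\to\Gamma(\Sp(A);\QQ)$ satisfies $H^i(\Phi(A))=0$ for $j<i\leq2j+1$.
\end{proposition}

\begin{proof}
Write $A^I=\Cc([0,1];A)$. We first show that $G=H^i(\QQ(j)(-))$ is homotopy invariant for $j<i\leq2j$. For $t\in[0,1]$, evaluation maps the ring of germs at~$t$ onto~$A$, with kernel in the Jacobson radical. By Lemma~\ref{radical}, it induces an injection on~$G$. Since $G$ is finitary, each $x\in G(A^I)$ agrees near~$t$ with the constant class given by its value at~$t$. Hence the values of~$x$ at $0$ and~$1$ coincide. Applying this to the usual contraction of~$A^I$ gives $G(A)\simeq G(A^I)$. Betti cohomology is also homotopy invariant, and $A\to A^I$ is split. Therefore
\begin{equation}\label{e:hi}
H^i(\Phi(A))\simeq H^i(\Phi(A^I))\qquad(j<i\leq2j).
\end{equation}

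The cases $i=2j+1$ and $i=2j$ of the proposition follow from Theorem~\ref{aoki}. Let $j<i<2j$, and assume the case $i+1$ for all Banach algebras. Consider
\[
J=\{f\in A^I\mid f(0)=f(1)=0\}\ \subset\ A^S=\{f\in A^I\mid f(0)=f(1)\}.
\]
The ideal~$J$ has a bounded approximate unit, so it satisfies excision in $K$-theory~\cite{SW92}. Betti cohomology satisfies excision too. By~\eqref{e:split}, the map of relative terms $\Phi(A^S,J)\to\Phi(A^I,J)$ is thus bijective on cohomology in degrees at most~$2j$.

The group $H^{i+1}(\Phi(A^S,J))$ is a summand of $H^{i+1}(\Phi(A^S))=0$. Hence $H^{i+1}(\Phi(A^I,J))=0$, and
\[
H^i(\Phi(A^I))\to H^i(\Phi(A))\oplus H^i(\Phi(A))
\]
is surjective. By~\eqref{e:hi} its image is the diagonal. So $H^i(\Phi(A))=0$.
\end{proof}

\subsection{\'Etale approximation}\label{ss:approx}

Let $B$ be a smooth $\CC$-algebra and $B\to A$ a homomorphism to a Banach algebra \emph{with dense image}. Then $X=\Sp(A)$ is a compact subset of~$|B|$. A \emph{neighborhood} of $B\to A$ is a factorization $B\to E\to A$ with $E$ \'etale over~$B$. Neighborhoods form a filtered category, and we put
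\[
N=\varinjlim_E E.
\]
Every neighborhood has dimension at most $\dim B$.

For an affine variety~$Z$, the set $Z(A)$ carries the norm topology. By the implicit function theorem, an \'etale map of affine varieties induces a local homeomorphism on $A$-points. We call a functor \emph{henselian invariant} if it takes $R\to R/I$ to a bijection for each henselian pair.

\begin{lemma}\label{approx}
\leavevmode
\begin{enumerate}
\item For a smooth affine variety~$Z$, the image of $Z(N)$ is dense in $Z(A)$.
\item If $G$ is a finitary henselian invariant functor from $\CC$-algebras to sets, then $G(N)\to G(A)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation. Let $U\to W$ be \'etale and affine. If the image of $u\in U(A)$ comes from a point of $W(N)$, then $u$ comes from a point of $U(N)$ lying over it. Indeed, the given point is defined over a neighborhood~$E$, and the base change of~$U$ to~$E$ is another neighborhood.

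(1) Embed $Z$ in $\Aff^m$ as a closed subvariety. As $Z$ is smooth, it has an affine \'etale neighborhood $U\to\Aff^m$ with a retraction $r\colon U\to Z$; see~\cite{Elk73}. Let $z\in Z(A)$. Approximate it in $A^m$ by a point coming from $B^m$, and lift that point to some $u\in U(A)$ near~$z$. Then $u$ comes from $U(N)$, and $r(u)$ is near~$z$.

(2) Let $Z=\Spec B'$ be smooth and $\xi\in G(B')$. The two pullbacks of~$\xi$ to $Z\times Z$ agree on the henselization along the diagonal. So they agree on an affine \'etale neighborhood~$U$ of the diagonal. Any two points of $Z(A)$ close enough to a given point lift jointly to $U(A)$. Hence they pull~$\xi$ back to the same element of $G(A)$. If they come from $Z(N)$, the observation shows that the pullbacks already agree in $G(N)$.

Write $A$ as a quotient of a polynomial algebra and henselize along the kernel. The result is a filtered colimit of smooth algebras, and $G$ takes the same value on it as on~$A$. So each element of $G(A)$ comes from a smooth algebra $B'\to A$. By~(1) and the preceding paragraph, it comes from $G(N)$.

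Suppose that two elements of $G(E)$, for a neighborhood~$E$, agree in $G(A)$. The same argument with a polynomial $E$-algebra shows that they agree in $G(B')$ for a smooth $E$-algebra $B'\to A$. Approximate this map by a map $B'\to N$. The composite $E\to B'\to N$ is then close, as an $A$-point, to the canonical map. Hence the two elements agree in $G(N)$.
\end{proof}

\begin{corollary}\label{nbhd}
\leavevmode
\begin{enumerate}
\item The fiber of $\QQ(j)(N)\to\Gamma(X;\QQ)$ has no cohomology in degrees $j<i\leq2j+1$.
\item For a bounded complex~$T$ with torsion cohomology, $\varinjlim_E\Gamma(|E|;T)\to\Gamma(X;T)$ is an equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $j<i\leq2j$, the functor $H^i(\QQ(j)(-))$ is henselian invariant by Lemma~\ref{radical}. So $H^i(\QQ(j)(N))\simeq H^i(X;\QQ)$ by Lemma~\ref{approx} and Proposition~\ref{banach}. Also $H^{2j+1}(\QQ(j)(N))=0$. It remains to prove surjectivity in degree~$j$.

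By Proposition~\ref{banach}, a class in $H^j(X;\QQ)$ lifts to $H^j(\QQ(j)(A))$. By Lemma~\ref{radical}, it lifts further along any henselian surjection onto~$A$. So it comes from a motivic class on a smooth algebra $B'\to A$. Approximate this map by a map $B'\to N$. The homotopy class of $X\to|B'|$ is unchanged, and therefore so is the class in $H^j(X;\QQ)$.

(2) Both sides preserve filtered colimits of torsion groups, so we may take $T=\FF_p$. The left side is then $\Gamma_{\et}(\Spec N;\FF_p)$ by Artin's comparison theorem. \'Etale cohomology with coefficients in~$\FF_p$ is finitary and henselian invariant~\cite{Gab94}. Now apply Lemma~\ref{approx} and Theorem~\ref{aoki}.
\end{proof}

\section{Proof}

\subsection{Sufficiency}\label{ss:suff}

Let $Y$ be as in Theorem~\ref{suff}, and fix an even weight grading. We regard $V^{n,2j}$ as having grading~$j$. It vanishes unless $j<n\leq2j$.

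The algebra $M_n=\Lambda V^{\leq n}$ is a model of the Postnikov stage~$Y_n$. Write $\pi_n=\pi_n(Y)$, so that $V^n=\Hom(\pi_n,\QQ)$. The stage~$Y_n$ is the fiber of a map $Y_{n-1}\to K(\pi_n,n+1)$. On rational cochains, this fiber square becomes the pushout
\begin{equation}\label{e:hirsch}
M_n=M_{n-1}\otimes_{\Sym(V^n[-n-1])}\QQ;
\end{equation}
see~\cite{Sul77}. Since $d$ preserves weights, this is a pushout of graded algebras.

For a smooth $\CC$-algebra~$B$, define the space
\[
P_n(B)=\Map(|B|,Y_n)\times_{\Map(M_n,\Gamma(|B|;\QQ))}\Map^{\gr}(M_n,\Hc(B)).
\]
The last two mapping spaces are taken in commutative algebras and in graded commutative algebras, respectively. Similarly, define the complex
\[
C_n(B)=\Gamma(|B|;\pi_n)\times_{\Gamma(|B|;\pi_n\otimes\QQ)}\bigoplus_j\Hom(V^{n,2j},\QQ(j)(B)).
\]
Then $P_1(B)$ is contractible, and~\eqref{e:hirsch} gives natural fiber sequences
\begin{equation}\label{e:tower}
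P_n(B)\to P_{n-1}(B)\to\Omega^\infty(C_n(B)[n+1]).
\end{equation}
We say that $g\in[|B|,Y]$ is \emph{motivic to level~$n$} if its image in $[|B|,Y_n]$ lifts to $\pi_0P_n(B)$. We call $g$ \emph{admissible} if it is motivic to some level $n\geq2\dim B$.

For a $\CC$-algebra~$R$, put
\[
\Bet(R)=\varinjlim_{B\subset R}[|B|,Y],
\]
where $B$ runs over the subalgebras of finite type. This is a finitary functor. Let $F(R)\subset\Bet(R)$ consist of the images of admissible classes under all maps $B\to R$ with $B$ smooth. Smooth algebras are finitely presented, so $F$ is a finitary subfunctor. For a Banach algebra~$A$, restriction along $\Sp(A)\to|B|$ gives a natural map
\begin{equation}\label{e:comp}
F(A)\to[\Sp(A),Y].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{suff}]
We show that~\eqref{e:comp} is bijective, using Lemmas~\ref{climb} and~\ref{raise} below. Note that $\Sp(A)=\varprojlim\Sp(A')$, where $A'$ runs over the closed subalgebras generated by finitely many elements.

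Let $f\in[\Sp(A),Y]$. It comes from a class on some $\Sp(A')$. Choose $B=\CC[z_1,\dots,z_e]\to A'$ with dense image and $e\geq1$, and put $n=2e$. By Lemma~\ref{climb}, the image of this class in $[\Sp(A'),Y_n]$ comes from $\pi_0P_n(E)$ for some neighborhood~$E$. Both $|E|$ and $\Sp(A')$ have dimension at most~$n$. So the resulting map $|E|\to Y_n$ lifts to an admissible class in $[|E|,Y]$, and this class restricts to~$f$. This proves surjectivity.

Now let $g_k\in[|B_k|,Y]$, for $k=0,1$, be admissible classes with maps $B_k\to A$. Suppose that they have the same restriction to $\Sp(A)$. They then have the same restriction to $\Sp(A')$ for some~$A'$ containing the images of $B_0$ and~$B_1$. Choose an extension
\[
B=B_0\otimes_\CC B_1\otimes_\CC\CC[z_1,\dots,z_e]\to A'
\]
with dense image, and an integer $n\geq\max(1,2\dim B)$.

By Lemma~\ref{raise}, after replacing each~$B_k$ with an \'etale $B_k$-algebra mapping to~$A'$, we may assume that both classes are motivic to level~$n$. This does not increase $\dim B$, and the image of~$B$ stays dense. We obtain two elements of $\pi_0P_n(B)$ with the same image in $[\Sp(A'),Y_n]$. By Lemma~\ref{climb}, they agree on a neighborhood~$E$. So $g_0$ and~$g_1$ agree in $[|E|,Y_n]=[|E|,Y]$, and hence in $\Bet(A)$.
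\end{proof}

\begin{lemma}\label{climb}
Let $B$ be smooth and let $B\to A$ be a map to a Banach algebra with dense image. For every $n\geq1$, the map
\[
\varinjlim_E\pi_0P_n(E)\to[\Sp(A),Y_n]
\]
is bijective, where $E$ runs over the neighborhoods.
\end{lemma}

\begin{proof}
Put $X=\Sp(A)$, and write $P_n(N)$ and $C_n(N)$ for the colimits over~$E$. We prove by induction on~$n$ that the homotopy fibers of $P_n(N)\to\Map(X,Y_n)$ are nonempty and connected. The case $n=1$ is trivial.

Let $\Psi$ be the fiber of $C_n(N)\to\Gamma(X;\pi_n)$, and let $T$ be the fiber of $\pi_n\to\pi_n\otimes\QQ$. The complex~$T$ has torsion cohomology. There is a map of fiber sequences
\[
\begin{array}{ccccc}
\varinjlim_E\Gamma(|E|;T)&\to&C_n(N)&\to&\bigoplus_j\Hom(V^{n,2j},\QQ(j)(N))\\
\downarrow&&\downarrow&&\downarrow\\
\Gamma(X;T)&\to&\Gamma(X;\pi_n)&\to&\bigoplus_j\Hom(V^{n,2j},\Gamma(X;\QQ)).
\end{array}
\]
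The left vertical map is an equivalence by Corollary~\ref{nbhd}\,(2). So $\Psi$ is the fiber of the right vertical map. Only those~$j$ with $j<n\leq2j$ contribute, and Corollary~\ref{nbhd}\,(1) gives
\[
H^n(\Psi)=H^{n+1}(\Psi)=0.
\]
That is, $\Omega^\infty(\Psi[n+1])$ is simply connected.

Compare the colimit of~\eqref{e:tower} with the fiber sequence
\[
\Map(X,Y_n)\to\Map(X,Y_{n-1})\to\Map(X,K(\pi_n,n+1)).
\]
Each fiber of $P_n(N)\to\Map(X,Y_n)$ is then the homotopy fiber of a map from a fiber of $P_{n-1}(N)\to\Map(X,Y_{n-1})$ to $\Omega^\infty(\Psi[n+1])$. The source of this map is nonempty and connected, and its target is simply connected. So its homotopy fiber is nonempty and connected.
\end{proof}

\begin{lemma}\label{raise}
Let $g\in[|B|,Y]$ be admissible, let $B\to A$ be a map to a Banach algebra, and let $A_B$ be the closure of its image. For every~$n$, there is a neighborhood~$E$ of $B\to A_B$ on which $g$ is motivic to level~$n$.
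\end{lemma}

\begin{proof}
Let $\eta\in\pi_0P_m(B)$ witness admissibility, with $m\geq2\dim B$. We may assume $n>m$. By Lemma~\ref{climb}, the image of~$g$ in $[\Sp(A_B),Y_n]$ comes from some $\eta'\in\pi_0P_n(E)$. By the injectivity in that lemma at level~$m$, we can enlarge~$E$ so that $\eta'$ and~$\eta$ agree in $\pi_0P_m(E)$. Since $[|E|,Y_n]=[|E|,Y_m]$, the element~$\eta'$ lifts the image of~$g$.
\end{proof}

\subsection{Necessity}\label{ss:nec}

Let $Y$ be a connected finite complex, and let $F$ be a functor witnessing that it is algebraic.

We first attach maps to~$Y$ to the values of~$F$ on algebras of finite type. Let $B=\CC[z_1,\dots,z_e]/I$. Let $B_r$ be the quotient of the Banach algebra
\[
\Bigl\{\textstyle\sum a_\alpha z^\alpha\Bigm|\sum|a_\alpha|r^{|\alpha|}<\infty\Bigr\}
\]
by the closure of~$I$. Its spectrum is the intersection of~$|B|$ with the closed polydisc of radius~$r$. For large~$r$, this is a deformation retract of~$|B|$ by semialgebraic triviality. Thus $F(B)\to F(B_r)$ defines a map
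\[
\gamma\colon F(B)\to[|B|,Y].
\]
Every homomorphism from~$B$ to a Banach algebra~$A$ extends to $B_r$ for large~$r$. So it takes $\xi\in F(B)$ to the restriction of $\gamma(\xi)$ along $\Sp(A)\to|B|$. This property characterizes~$\gamma$ and shows that it is natural in~$B$.

\begin{lemma}\label{retract}
There are a connected smooth affine variety~$Z$ and continuous maps $s\colon Y\to Z$ and $g\colon Z\to Y$ with $gs\simeq\id$, which have the following properties.
\begin{enumerate}
\item There are a smooth affine variety~$W$, morphisms $a,b\colon W\to Z$, and a continuous map $t\colon Z\to W$ with
\[
ga\simeq gb,\qquad at\simeq\id,\qquad bt\simeq sg.
\]
\item There is a dominant morphism $c\colon W'\to Z$ from a connected smooth variety such that $gc$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite polyhedron $X\subset\RR^e$, let $\Oc(X)$ be the algebra of germs along~$X$ of holomorphic functions on~$\CC^e$. We need three facts about it.

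First, $X$ is polynomially convex, so it has a basis of polynomially convex compact neighborhoods~$L_k$. By the Oka--Weil theorem, $\Oc(X)$ is the colimit of the uniform closures of the polynomials on the~$L_k$. These Banach algebras have spectra~$L_k$. Hence
\[
F(\Oc(X))\simeq\varinjlim_k[L_k,Y]\simeq[X,Y],
\]
compatibly with~$\gamma$.

Second, $\Oc(X)$ is noetherian by Frisch's theorem~\cite{Fri67}. It is regular, since its completions at maximal ideals are power series rings. By Popescu's theorem~\cite{Pop86}, it is a filtered colimit of smooth $\CC$-algebras.

Third, for smooth~$B$, each continuous map $X\to|B|$ is homotopic to one induced by a homomorphism $B\to\Oc(X)$. To see this, approximate the map by polynomials and compose with a holomorphic retraction onto~$|B|$.

Now choose a homotopy equivalence from a polyhedron~$X$ to~$Y$. Its class in $F(\Oc(X))$ comes from some $\xi\in F(B)$ with $B$ smooth, and we may assume that $B$ is a domain. Put $Z=|B|$ and $g=\gamma(\xi)$. The map $X\to Z$ gives~$s$.

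(1) Choose a polyhedron~$X'$ with a homotopy equivalence $u\colon X'\to Z$. Represent $u$ and $sgu$ by homomorphisms $B\to\Oc(X')$. Since $gu\simeq gsgu$, they take~$\xi$ to the same element of $F(\Oc(X'))$. As $F$ is finitary, both homomorphisms factor through a smooth algebra $B'\to\Oc(X')$ on which the two images of~$\xi$ agree. Put $W=|B'|$. Let $t$ be the composite of a homotopy inverse of~$u$ with $X'\to W$.

(2) Local coordinates at a point of~$Z$ give an injection $B\to\Oc(\{0\})$. The set $F(\Oc(\{0\}))$ has one element, so the image of~$\xi$ comes from $F(\CC)$. The same then holds on a smooth domain~$B'$ through which the injection factors. Put $W'=|B'|$. The map $c\colon W'\to Z$ is dominant, and $gc$ is constant up to homotopy by naturality of~$\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
We use the notation of Lemma~\ref{retract}.

(1) The morphism~$c$ is a dominant morphism of connected smooth varieties, so the image of $\pi_1(W')$ has finite index in $\pi_1(Z)$. The surjection $g_*\colon\pi_1(Z)\to\pi_1(Y)$ kills this image. Hence $\pi_1(Y)$ is finite.

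(2) Identify $H^*(Y;\QQ)$ with its image under the injection~$g^*$. We claim that
\[
H^*(Y;\QQ)=\ker\bigl(a^*-b^*\colon H^*(Z;\QQ)\to H^*(W;\QQ)\bigr).
\]
The inclusion~$\subset$ follows from $ga\simeq gb$. Conversely, if $a^*\alpha=b^*\alpha$, then
\[
\alpha=t^*a^*\alpha=t^*b^*\alpha=g^*s^*\alpha.
\]
Since $a$ and~$b$ are algebraic, the subring $H^*(Y;\QQ)$ is a mixed Hodge substructure. Since $Z$ is smooth, its Hodge types in degree~$n$ satisfy $p+q\geq n$.

Choose a subvariety of~$W'$ that is finite \'etale over a dense open subset $U\subset Z$. The map~$g$ is null-homotopic on this subvariety. By transfer, $H^n(Y;\QQ)$ restricts to zero on~$U$ for $n>0$. So it lies in the image of $H^n_D(Z;\QQ)$, where $D=Z\setminus U$. With $e=\dim Z$, this group is dual to $H^{2e-n}_c(D;\QQ)(e)$. The Hodge types $(p',q')$ of $H^k_c(D;\QQ)$ satisfy $p',q'\geq k-\dim D$; this follows from~\cite[Th\'eor\`eme~8.2.4]{Del74} by compactifying~$D$. As $\dim D\leq e-1$, the types of $H^n(Y;\QQ)$ satisfy
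\[
p,q\leq e-(2e-n-(e-1))=n-1.
\]

(3) By Morgan~\cite[Sections~6 and~9]{Mor78}, the commutative algebra $\Gamma(Z;\CC)$ has a bigraded model that induces Deligne's decomposition $\bigoplus I^{p,q}$ on cohomology. So each $\lambda\in\CC^\times$ gives an automorphism~$\sigma_\lambda$ of $\Gamma(Z;\CC)$ acting on $I^{p,q}$ by $\lambda^{p+q}$. Deligne's decomposition is functorial, so $\sigma_\lambda$ preserves the substructure $H^*(Y;\CC)$. Consequently $s^*\sigma_\lambda g^*$ is an endomorphism of $\Gamma(Y;\CC)$ that acts on $I^{p,q}H^*(Y;\CC)$ by $\lambda^{p+q}$. It is represented by an automorphism of the minimal model $\Lambda V\otimes\CC$.

It remains to descend to~$\QQ$. Let $m=\dim Y$, so that $H^{\leq m}(\Lambda V^{\leq m})=H^*(Y;\QQ)$. The automorphisms of $\Lambda V^{\leq m}$ form a linear algebraic group over~$\QQ$. Let $G$ be the algebraic group of pairs $(\phi,\lambda)$, where $\lambda\in\Gm$ and $\phi$ is an automorphism that preserves the weight filtration of $H^*(Y)$ and acts on its $w$th graded piece by~$\lambda^w$. We have just shown that $G\to\Gm$ is surjective.

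An element of the kernel acts unipotently on $H^*(Y)$. By~\eqref{e:gen} and induction, it acts unipotently on each $V^n$ with $n\leq m$. So the kernel is a unipotent group, and a maximal $\QQ$-torus of~$G$ maps isomorphically onto~$\Gm$. This gives a grading of $\Lambda V^{\leq m}$ over~$\QQ$ that splits the weight filtration, and we may choose the generators to be homogeneous.

For $n>m$ we have $V^n\simeq H^{n+1}(\Lambda V^{<n})$. Choosing homogeneous cocycles, we extend the grading inductively to all of $\Lambda V$. By~(2), the weights of $H^n$ lie in $[n,2n-2]$. So this is a weight grading by Lemma~\ref{window}.
\end{proof}

\subsection{C*-algebras}\label{ss:cstar}

The preceding proof relies on the smoothness of~$Z$. For C*-algebras, singular varieties are available as well.

\begin{proof}[Proof of Proposition~\ref{cstar}]
We may assume that $Y\subset\RR^e$ is a subcomplex of the standard simplex. For a simplex~$\sigma$ of~$Y$, let $\sigma_\CC\subset\Aff^e$ be its complex affine span. Consider the reduced varieties
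\[
Z=\bigcup_\sigma\sigma_\CC,\qquad Z'=\bigcup_\sigma\sigma_\CC\times\sigma_\CC\subset Z\times Z.
\]
Let $F(R)$ be the coequalizer of $Z'(R)\rightrightarrows Z(R)$. This functor is finitary.

Define a retraction $\rho\colon Z(\CC)\to Y$ by replacing each coordinate $z_k$ with $\max(\operatorname{Re}z_k,0)$ and then dividing by the sum of the coordinates. We have $(z,\rho(z))\in Z'(\CC)$. The two projections from $Z'(\CC)$ to $Z(\CC)$ are linearly homotopic. So $\rho$ induces a surjection $F(\Cc(X))\to[X,Y]$, and each element of $F(\Cc(X))$ is represented by a map $X\to Y$.

Suppose that $u,v\colon X\to Y$ are everywhere at $\ell^1$-distance less than~$2$. Normalizing their coordinatewise minimum gives a map $w\colon X\to Y$ such that $(u,w)$ and $(v,w)$ take values in $Z'(\CC)$. So $u$ and~$v$ agree in $F(\Cc(X))$. Homotopic maps are joined by a finite chain of such pairs, which proves injectivity.
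\end{proof}

\end{document}
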